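# Interpreting all topological spaces between models of set theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zapletal developed an interpretation functor from a transitive model $M$ to the universe for regular open images of Čech-complete spaces and their Borel subspaces. We extend it to all spaces, over every transitive $M$, preserving finite products, Borel sets and $\Sigma_1$ truth. We extend his faithfulness and open mapping theorems to a strictly larger class of complete spaces. We then show that no extension to all spaces can satisfy those two theorems in general. Finally, we answer his questions on reflexive spaces and simplices.

## 1. Introduction

Throughout, $M$ is a transitive model of ZFC (a set or a definable class), $V$ is the universe, and spaces are $T_0$.

Let $(X,\tau)$ be a space of $M$. An *$M$-point* is a proper filter $p\subseteq\tau$ such that $\bigcup\mathcal U\in p$ implies $\mathcal U\cap p\neq\emptyset$, for every family $\mathcal U\in M$ of open sets. The $M$-points form a space $\hat X$ with base $\hat U=\{p:U\in p\}$, $U\in\tau$. Put $\pi(x)=\{U:x\in U\}$. A continuous map $f\in M$ induces $\hat f(p)=\{U:f^{-1}U\in p\}$. Zapletal's *preinterpretations* of $X$ are, up to equivalence, the spaces between $\pi[X]$ and $\hat X$. His *interpretation* is the largest one, $\hat X$.

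### Previous results

* Zapletal [Z] treats every transitive $M$, for *interpretable* spaces, that is, regular continuous open images of Čech-complete spaces. His functor preserves this class and commutes with countable products, Borel operations and hyperspaces. It is $\Sigma_1$-elementary and preserves open and perfect surjections. It is also *faithful*: interpreting in two steps is the same as interpreting in one. He extends the functor to Borel subspaces of interpretable spaces. Outside the interpretable spaces, $X\mapsto\hat X$ fails to commute even with binary products.
* Fremlin [F] treats all Hausdorff spaces, including countable products and Borel sets, but only when $V$ is a set-generic extension of $M$.
* Bannister [B] defines $\hat X$ as above for all spaces and locales. His functor respects products of locales, but not products of spaces.

### New results

The first theorem removes Zapletal's restriction on the spaces and Fremlin's restriction on the models simultaneously.

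**Theorem A.** For every $M$ there is a functor assigning to **every** space $X$ of $M$ a preinterpretation $X^*$, with $f^*=\hat f\restriction X^*$, such that the following hold.

1. It agrees with Zapletal's functors on interpretable spaces and on their Borel subspaces. On Hausdorff spaces it is the least subfunctor of $X\mapsto\hat X$ that agrees with his on Čech-complete spaces.
2. For subspaces $B\subseteq X$ we have $B^*\subseteq X^*$. On Borel sets, $B\mapsto B^*$ takes Borel values and commutes with complements, countable unions in $M$, and continuous preimages.
3. It commutes with finite products. It commutes with countable products if every countable subset of $M$ is contained in an element of $M$. This holds if $M$ contains all ordinals or $\mathrm{Ord}\cap M$ has uncountable cofinality.
4. Let $\mathfrak X\in M$ be a structure whose sorts are arbitrary spaces, whose relations are Borel, and whose functions are continuous with Borel domains. Allow equality on sorts with Borel diagonal, for instance Hausdorff sorts. Then $\pi:\mathfrak X\to\mathfrak X^*$ is $\Sigma_1$-elementary.
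5. It preserves Hausdorff spaces, and continuous injections and perfect surjections between them.

In Section 2 we define *complete* spaces. They include all regular partition-complete spaces (hence all interpretable spaces), all scattered spaces, and all $G_\delta$ subspaces of locally compact sober spaces. The last class contains the quasi-Polish spaces [BGJL]. Some regular complete spaces are not even Borel subspaces of interpretable spaces.

**Theorem B.**

1. If $X$ is complete in $M$, then $X^*=\hat X$, and this space is complete in $V$. On complete spaces the functor commutes with countable products, for every $M$.
2. The functor is faithful on complete spaces.
3. If $f:X\to Y$ is continuous and open in $M$, with $X$ complete and $Y$ Hausdorff, then $f^*[U^*]=(f[U])^*$ for every open $U$.
4. Let $X$ be complete and sober in $V$. Let $N\prec H_\theta$, with $\theta$ large, contain $X$, and contain a base of $X$ as an element and as a subset. Then $X$ is the interpretation of its copy in the transitive collapse of $N$.

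Preservation of the class, commutation with countable products, and faithfulness also hold for Borel subspaces of complete spaces. If $\omega_1^V\in M$, they hold for Souslin subspaces of complete spaces.

The next theorem explains the omissions from Theorem A. For transitive models $M\subseteq N$, call $F$ *admissible* if it assigns to each separable metrizable $X$ of $M$ a preinterpretation $F(X)\in N$, satisfies $\hat f[F(X)]\subseteq F(Y)$ for continuous $f:X\to Y$ in $M$, and gives Polish spaces their usual interpretation.

**Theorem C.** Let $M\models\mathrm{CH}$, let $c$ be Cohen over $M$, and let $r$ be random over $M[c]$.

1. No admissible functor for $M\subseteq M[c]$ preserves both binary products and open surjections.
2. No admissible functor for $M\subseteq M[c]$ commutes with the hyperspace of compact sets.
3. No system of admissible functors for the inclusions among $M,M[c],M[r],M[c][r]$ both preserves binary products and is faithful.

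Moreover, for arbitrary $M$:

4. If an admissible functor for $M\subseteq V$ commutes with countable products, then $M$ is $\mathbf\Sigma^1_2$-correct. So there is no such functor over the minimal transitive model of ZFC.

Finally we answer both questions of [Z, §2]; the one on simplices is due to Farah. Write $E'$ for the dual of a real Banach space $E$. The interpretation $\hat E$ is the completion of $E$ in $V$, and $\widehat{E'}$ is a closed subspace of $(\hat E)'$ [Z, §12].

**Theorem D.**

1. If $E$ is Asplund in $M$, then $\widehat{E'}=(\hat E)'$. The converse holds whenever some real is not in $M$.
2. Reflexive spaces are interpreted as reflexive spaces, and their duals as duals.
3. Choquet simplices are interpreted as Choquet simplices.

**Sources of the methods.** The use of well-foundedness along sieves is Zapletal's. Obtaining new points through maps from complete spaces is modelled on Fremlin's construction, which uses dense $G_\delta$ subsets of the Stone space of a forcing. For Hausdorff spaces in set-generic extensions I claim no novelty for A(2)–(4). Exhaustive covers come from Michael [M] and Telgársky–Wicke [TW]. Lemma 5(a) is a counterpart of work of Plewe [P] on spatiality of localic products; see also [H].

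## 2. Complete spaces

A family $\mathcal A$ is an *exhaustive cover* of a set $A$ if every nonempty $S\subseteq A$ has a nonempty relatively open subset contained in a member of $\mathcal A$.

A decreasing sequence of sets $(A_n)$ *converges* if every open cover of $\bigcap_nA_n$ has a finite subfamily covering some $A_n$. The intersection is then compact. Convergence is preserved by intersecting all terms with a closed set, and by shrinking the terms without changing the intersection.

Trees consist of finite sequences, and branches are infinite.

**Definition.** A *sieve* on $X$ is a tree $T$ with locally closed sets $(A_t)_{t\in T}$, decreasing along $T$, such that $A_\emptyset=X$ and:

* **(S1)** For each $t$ and each open $U$, the sets $A_s\subseteq U$, with $s$ a child of $t$, form an exhaustive cover of $A_t\cap U$.
* **(S2)** For each branch $b$, the sequence $(A_{b|n})$ converges.

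A space is *complete* if it has a sieve.

Topological sums of complete spaces are complete: join the sieves at their roots.

Recall [M, TW] that a regular space is *partition-complete* if it has a decreasing tree of subsets $D_t$, with $D_\emptyset=X$, satisfying two conditions. Every nonempty $S\subseteq D_t$ has a nonempty relatively open subset $S\cap D_s$ with $s$ a child of $t$. Every filter containing all the sets along a branch has a cluster point. Interpretable spaces have such a tree consisting of open sets [Z, §3].

**Proposition 1.** A regular space is complete if and only if it is partition-complete. Scattered spaces and locally compact sober spaces are complete.

*Proof.* Given $(D_t)$, take as nodes the sequences $((t_i,A_i))_{1\le i\le k}$ such that $t_i$ is a child of $t_{i-1}$, the set $A_i\subseteq D_{t_i}$ is locally closed, and $\overline{A_i}\subseteq A_{i-1}$. Here $(t_0,A_0)=(\emptyset,X)$.

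For (S1), let $\emptyset\neq S\subseteq A_k\cap U=F\cap O$, with $F$ closed and $O$ open. Choose an open $O'$ meeting $S$ with $\overline{O'}\subseteq O$. For some child $s$ of $t_k$, the set $\overline S\cap O'\cap D_s$ is nonempty and open in $\overline S$. It serves as $A_{k+1}$.

For (S2), suppose an open cover $\mathcal U$ of $\bigcap A_i=\bigcap\overline{A_i}$ has no finite subfamily covering any $A_i$. The sets $A_i\setminus\bigcup\mathcal U_0$, for finite $\mathcal U_0\subseteq\mathcal U$, generate a filter. A cluster point of it lies in $\bigcap A_i\setminus\bigcup\mathcal U$, a contradiction.

Conversely, take a sieve. Any $D\subseteq A_t$ can be partitioned by transfinitely removing nonempty relatively open pieces, each contained in $A_s$ for some child $s$ of $t$. The first piece meeting a set $S\subseteq D$ meets it in a relatively open set. Iterating this gives a tree of sets $D$ with the first required property. The second follows from (S2), applied to the complements of the closures of the members of a filter with no cluster point.

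For a scattered space, use singletons at all nodes other than the root. For a locally compact sober space, use sequences of open sets with a compact saturated set between any two consecutive terms. Then (S2) is the Hofmann–Mislove property: an open set containing the intersection of a decreasing sequence of compact saturated sets contains one of them. ∎

**Example 2.** Let $S\subseteq\omega_1$ be stationary and co-stationary. The regular scattered space $X=S\cup\{\omega_1\}\subseteq\omega_1+1$ is not a Borel subspace of any interpretable space $Z$.

*Proof.* Suppose $X$ lies in the $\sigma$-algebra generated by open sets $U_n\subseteq Z$. Every point of $Z$ lies in a compact $G_\delta$ set, obtained from a branch of a strong complete open sieve [Z, §3]. Applying this to the point $\omega_1$, we find a compact $K\subseteq Z$ containing a tail of $S$.

If $U_n\cap S$ is stationary, regularity and Fodor's lemma give $\gamma_n$ with $\mathrm{cl}_Z(S\cap(\gamma_n,\beta])\subseteq U_n$ for all $\beta<\omega_1$. Choose a club $C$ above all these $\gamma_n$ and above the start of the tail, missing every nonstationary $U_n\cap S$. Choose increasing $\beta_k\in S\cap C$ with supremum outside $S$. This sequence has a cluster point $z\in K\setminus X$. But $z$ and $\beta_0$ belong to exactly the same sets $U_n$, a contradiction. ∎

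## 3. Interpreting complete spaces

From now on, the spaces and maps being interpreted are those of $M$. We repeatedly use that a tree in $M$ with no branch in $M$ has none in $V$.

An $M$-point is a prime filter, so it extends uniquely to an ultrafilter on the Boolean algebra generated by the open sets. We identify it with that ultrafilter. Thus $\hat A=\{p:A\in p\}$ is defined on this algebra, and $A\mapsto\hat A$ is an injective Boolean homomorphism.

**Lemma 3.** In $M$, let $\mathcal A$ be an exhaustive cover of a locally closed set $A$ by locally closed sets. Then $\{\hat B:B\in\mathcal A\}$ is an exhaustive cover of $\hat A$ in $V$. In particular, it covers $\hat A$.

*Proof.* By recursion in $M$, choose open sets $(W_\alpha)_{\alpha\le\lambda}$, increasing and continuous at limits, such that
$$W_0=\emptyset,\qquad A\subseteq W_\lambda,\qquad A\cap W_{\alpha+1}\setminus W_\alpha\subseteq B_\alpha\in\mathcal A.\tag{1}$$
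Let $\emptyset\ne S\subseteq\hat A$. The least index $\gamma$ with $S\cap\hat W_\gamma\neq\emptyset$ is a successor $\alpha+1$, because unions in $M$ are preserved. Then $S\cap\hat W_{\alpha+1}\subseteq\hat B_\alpha$. ∎

**Lemma 4.** Let $(A_t)$ be a sieve on $X$ in $M$.

(a) If $p\in\hat X$ and $U_n\in p$ are open, there is a branch $b\in V$ with $A_{b|n}\in p$ and $A_{b|n+1}\subseteq U_n$ for all $n$.

(b) If $\mathcal W\in M$ is an open cover of $A_t$ and $b\in V$ is a branch through $t$, then finitely many members of $\mathcal W$ cover some $A_{b|n}$.

(c) If $(G_n)\in M$ is a sequence of open members of $p\in\hat X$, then every open $W\supseteq\bigcap G_n$ belongs to $p$.

(d) $(\hat A_t)$ is a sieve on $\hat X$ in $V$.

*Proof.* Part (a) follows recursively from (S1) and Lemma 3.

For (b), consider the nodes $s$ comparable with $t$ for which $A_s$ is not finitely covered by $\mathcal W$. By (S2) this tree has no branch in $M$, so it has none in $V$.

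For (c), consider the nodes $t$ with $A_t\not\subseteq W$ and $A_{t|n+1}\subseteq G_n$ for all $n<|t|$. This tree likewise has no branch. So the branch given by (a) for $(G_n)$ has $A_{b|n}\subseteq W$ for some $n$.

For (S1) in (d), let $\emptyset\neq S\subseteq\hat A_t\cap O$ with $O$ open. Choose $\hat U\subseteq O$ meeting $S$. Apply Lemma 3 to the cover of $A_t\cap U$ given by (S1), and to the set $S\cap\hat U$.

For (S2), take in $V$ a branch $b$ and a family $\mathcal U\subseteq\tau$, no finite part of which covers any $A_{b|n}$. We need an $M$-point containing all $A_{b|n}$ and no member of $\mathcal U$. Enlarge $\mathcal U$ to a maximal family $I\subseteq\tau$ with the same property. It is closed under finite unions, so the sets $A_{b|n}\setminus W$, for $W\in I$, form a filter base. By maximality, every open $U\notin I$ contains one of them. They therefore generate an ultrafilter $p$ whose open members are exactly those outside $I$.

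Suppose $\mathcal W\in M$ and $\bigcup\mathcal W\in p$. Then $\mathcal W\cup\{W\}$ covers some $A_{b|n}$, for some $W\in I$. By (b), a finite part of it covers some $A_{b|m}$. Hence $\mathcal W\not\subseteq I$, and $p$ is an $M$-point. ∎

If $Y$ is a subspace of $X$, the induced map $\hat Y\to\hat X$ is an embedding, since every open subset of $Y$ is the trace of an open subset of $X$. We treat it as an inclusion.

**Lemma 5.**

(a) If $(X_n)\in M$ is a sequence of complete spaces, then $\prod X_n$ is complete and $\widehat{\prod X_n}=\prod\hat X_n$.

(b) Let $X$ be complete and $Y=F\cap\bigcap G_n$, with $F$ closed and the $G_n$ open. Then $Y$ is complete and $\hat Y=\hat F\cap\bigcap\hat G_n$.

*Proof.* (a) Fix sieves $(A^n_t)$. A position is a sequence $(t_n)$ of nodes, almost all of them roots, and its set is the box $\prod A^n_{t_n}$. Start with all roots. At step $k$, choose $m>k$ and replace $t_n$ by a child for each $n<m$. The finite histories of this process form our tree.

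For (S1), first shrink $S$ to its nonempty intersection with a basic open box inside $U$. Choose $m>k$ beyond the support of that box. For each $n<m$ in turn, apply (S1) in $X_n$ to the projection of the current set, and pass to the corresponding relatively open subset.

For (S2), let $K_n$ be the intersection along a branch in coordinate $n$. If some $K_n$ is empty, the boxes are eventually empty. Otherwise, by the theorems of Tychonoff and Wallace, any open cover of $\prod K_n$ has a finite part covering a basic open box around $\prod K_n$. Convergence in finitely many coordinates puts a box of the branch inside it.

The natural map $\widehat{\prod X_n}\to\prod\hat X_n$ is an embedding, because open boxes form a base. Given $p_n\in\hat X_n$, let $p$ be generated by the basic open boxes whose sides belong to the respective $p_n$. It remains to show that $p$ is an $M$-point.

Suppose such a box $U$ is covered by a family $\mathcal W\in M$ of basic open boxes. By Lemma 4(a) in each coordinate, the product sieve has a branch whose boxes have their sides in the $p_n$, and whose first box after the root lies in $U$. By Lemma 4(b), one of these boxes, $\prod A_n$, is covered by finitely many $W^j\in\mathcal W$. If no $W^j$ is in $p$, choose $n(j)$ with $W^j_{n(j)}\notin p_{n(j)}$. The sets $A_n\setminus\bigcup_{n(j)=n}W^j_n$ are nonempty, and their product misses every $W^j$. This is a contradiction.

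(b) Keep the nodes $t$ with $A_{t|n+1}\subseteq G_n$ for all $n<|t|$, and use the sets $A_t\cap Y$. Condition (S1) is inherited. Along a branch, these sets have the same intersection as the convergent sequence $(A_{b|n}\cap F)$, which gives (S2).

Clearly $\hat Y\subseteq\hat F\cap\bigcap\hat G_n$. Let $p$ belong to the right side. If $U\in p$ and $W$ are open with $U\cap Y\subseteq W$, then $U\cap\bigcap G_n\subseteq W\cup(X\setminus F)$. So $W\in p$ by Lemma 4(c). It follows that $\{U\cap Y:U\in p\cap\tau\}$ is an $M$-point of $Y$ mapping to $p$. ∎

Discrete spaces gain no points. So Lemma 5 shows that the branch space $[T]$ of a tree is interpreted as its branch space in $V$.

Given a sequence $(U_n)\in M$ of open sets, define the *type* $\chi(p)\in2^\omega$ of a point by $\chi(p)(n)=1\iff U_n\in p$. Put $\chi(x)=\chi(\pi(x))$. For a tree $R$ on $2\times\lambda$, let $\mathrm{pr}[R]\subseteq2^\omega$ be the projection of its branch space in $V$. For $R\in M$, membership of a real of $M$ in this projection is absolute.

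**Lemma 6.** Let $Z$ be complete, with a sequence $(U_n)\in M$ of open sets, and let $R\in M$ be a tree on $2\times\lambda$. In $M$ there are a complete space $Z'$ and a continuous $g:Z'\to Z$ with
$$g[Z']=\{z\in Z:\chi(z)\in\mathrm{pr}[R]\},\qquad \hat g[\hat Z']=\{p\in\hat Z:\chi(p)\in\mathrm{pr}[R]\}.$$
In particular, if the second set is nonempty, so is the first. If $Z$ is Polish and $\lambda=\omega$, then $Z'$ is Polish.

*Proof.* Let $g$ be the projection from
$$Z'=\{(z,\sigma,\rho)\in Z\times[R]:\chi(z)=\sigma\}.$$
The condition "$z\in U_n\Rightarrow\sigma(n)=1$" is closed, and its converse is open. By Lemma 5, $Z'$ is complete and the same conditions define $\hat Z'$ in $\hat Z\times[R]^V$. ∎

## 4. Proof of Theorem A

A *probe* of $X$ is a continuous map $f:Z\to X$ in $M$ whose domain is complete in $M$. Define
$$X^*=\bigcup\{\hat f[\hat Z]: f:Z\to X\text{ is a probe}\}\subseteq\hat X.$$
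One-point probes show that $\pi[X]\subseteq X^*$. Composing probes with continuous maps gives functoriality. For complete $X$, the identity probe gives $X^*=\hat X$. For a subspace $B$, we have $B^*\subseteq X^*$.

### Borel sets

**Lemma 7.** Let $X$ be any space, with a sequence $(U_n)\in M$ of open sets. Let $R_0,R_1\in M$ be trees whose projections partition $2^\omega$ in $V$. If $B=\{x\in X:\chi(x)\in\mathrm{pr}[R_0]\}$, then
$$B^*=\{p\in X^*:\chi(p)\in\mathrm{pr}[R_0]\}.$$

*Proof.* Let $p=\hat f(q)$ for a probe $f:Z\to X$, and compute types in $Z$ using the sets $f^{-1}U_n$. If $\chi(p)\in\mathrm{pr}[R_0]$, Lemma 6 gives $g$ such that $f\circ g$ is a probe of $B$ and $q$ is in the range of $\hat g$. So $p\in B^*$.

Conversely, suppose $f[Z]\subseteq B$ and $\chi(p)\in\mathrm{pr}[R_1]$. Lemma 6 gives $z\in Z$ with $\chi(f(z))\in\mathrm{pr}[R_1]$, which is impossible. ∎

Every Borel set $B\subseteq X$ has the form $\chi^{-1}D$, for some sequence of open sets and some Borel $D\subseteq2^\omega$. Call $B$ *Souslin* if it has this form with $D$ analytic.

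A Borel code in $M$ yields trees in $M$ on $2\times\omega$ that project, in $V$, to the coded set $D^V$ and to its complement. If $\omega_1^V\in M$, there are also such trees for analytic $D$, using the Shoenfield tree on $2\times\omega_1^V$ for the complement [J, Ch. 25]. In both cases Lemma 7 gives
$$(\chi^{-1}D)^*=\{p\in X^*:\chi(p)\in D^V\}.\tag{2}$$
In particular $U^*=\hat U\cap X^*$ for open $U$. Countably many Borel sets can be represented using one sequence of open sets, so (2) proves A(2).

### Products and absoluteness

The natural map $(\prod X_n)^*\to\prod X_n^*$ is an embedding, since open boxes form a base. For finitely many factors it is onto: take the product of probes witnessing the coordinates, and use Lemma 5(a).

For countably many factors, choose in $V$ a probe witnessing each $p_n\in X_n^*$. Under the hypothesis of A(3), all these probes belong to some $a\in M$. In $M$, let $f_n$ be the sum of all probes of $X_n$ that lie in $a$. Then $(f_n)\in M$, and $p_n$ lies in the range of $\hat f_n$. Lemma 5(a) applied to $\prod f_n$ proves A(3).

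By A(2), A(3) and induction, a quantifier-free formula with parameters from $\mathfrak X$ defines a Borel set $B$ in $\mathfrak X$ and defines $B^*$ in $\mathfrak X^*$. For equality, note that the interpretation of the diagonal is the diagonal, by functoriality. Since $B=\emptyset$ if and only if $B^*=\emptyset$, A(4) follows.

If $X$ is Hausdorff, its diagonal is closed, and hence so is the diagonal of $X^*$. Injectivity of a map between Hausdorff spaces is a $\Pi_1$ statement, so it is preserved.

### Canonicity

We use Frolík's theorem [Fr]: a Hausdorff space is paracompact and Čech-complete if and only if it has a perfect map onto a completely metrizable space.

**Lemma 8.** If $X$ is Hausdorff, every point of $X^*$ comes from a probe with paracompact Čech-complete domain.

*Proof.* Let $f:Z\to X$ be a probe, and $(A_t)_{t\in T}$ a sieve on $Z$. In $M$, consider the closed set
$$P=\{(b,x)\in[T]\times X: x\in\overline{f[A_{b|n}]}\text{ for all }n\}.$$
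The section $P_b$ equals the compact set $f[\bigcap_nA_{b|n}]$. Indeed, a point outside this compact set can be separated from it by disjoint open sets, and (S2) then excludes the point from some $\overline{f[A_{b|n}]}$.

If $O\supseteq P_b$ is open, then $f[A_{b|n}]\subseteq O$ for some $n$. So $P_c\subseteq O$ for all branches $c$ extending $b|n$. Thus $P\to[T]$ is a closed map with compact fibres, and $P$ is paracompact and Čech-complete.

For $q\in\hat Z$, Lemma 4(a) gives a branch $b$ with all $A_{b|n}\in q$. The complement of $P$ is the union of the open sets
$$\{c:t\subset c\}\times\big(X\setminus\overline{f[A_t]}\big).$$
The point $(b,\hat f(q))\in([T]\times X)^*$ lies in the interpretation of none of them. So it lies in $P^*=\hat P$, and the projection $P\to X$ is the required probe. ∎

Lemma 8 and functoriality give the minimality assertion in A(1).

Now let $B=\chi^{-1}D$ be Borel in an interpretable space $X$. Zapletal's Borel interpretation of $B$ is the largest preinterpretation respecting the Borel operations. By A(2), $B^*$ respects them. In any preinterpretation of $B$ that respects them, induction on the code of $D$ shows that every point has its type in $D^V$. Since $X^*=\hat X$, (2) shows that such a preinterpretation is contained in $B^*$. This proves A(1).

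### Perfect maps

We use the following theorem from [Z, §9]. If $h$ is a perfect surjection between interpretable spaces, then $\hat h$ is a perfect surjection, and $\hat h[\hat C]=\widehat{h[C]}$ for closed $C$.

Let $f:X\to Y$ be a perfect surjection of Hausdorff spaces, and let $q\in Y^*$. Write $q=\hat g(r)$, with $g:Z\to Y$ as in Lemma 8. Let
$$P=\{(x,z):f(x)=g(z)\},$$
with projections $e:P\to X$ and $h:P\to Z$. The map $h$ is a perfect surjection, so $P$ is Čech-complete by Frolík's theorem. Therefore $L=\hat e[\hat h^{-1}(r)]$ is a nonempty compact subset of $(f^*)^{-1}(q)$.

Let $O\supseteq L$ be open in $X^*$. By compactness, choose an open $U\subseteq X$ with $L\subseteq U^*\subseteq O$, and put $C=X\setminus U$. Then $r$ lies outside the interpretation of $h[e^{-1}C]=g^{-1}f[C]$. So $W=Y\setminus f[C]$ belongs to $q$, and $(f^*)^{-1}W^*\subseteq O$.

Thus every open set containing $L$ contains the preimage of a neighbourhood of $q$. It follows that the whole fibre over $q$ is compact and, as $q$ was arbitrary, that $f^*$ is closed and onto. This completes the proof of Theorem A. ∎

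## 5. Proof of Theorem B

Part (1) is Lemmas 4(d) and 5(a).

**Faithfulness.** Let $M\subseteq N\subseteq V$ be transitive models, and let $(A_t)\in M$ be a sieve on $X$. The interpretation computed in $N$ is $X_1=\hat X\cap N$. In $N$ it has the base $\{\hat U\cap N:U\in\tau\}$ and, by Lemma 4(d), the sieve $(\hat A_t\cap N)$. Restriction to this base embeds the space of $N$-points of $X_1$ in $\hat X$.

To see that this embedding is onto, fix $p\in\hat X$. Suppose $U\in p$ is open, $\mathcal W\in N$ is a subset of $\tau$, and the sets $\hat W\cap N$, for $W\in\mathcal W$, cover $\hat U\cap N$. It suffices to show that $\mathcal W\cap p\ne\emptyset$.

Choose a branch $b$ with all $A_{b|n}\in p$ and $A_{b|1}\subseteq U$. By Lemma 4(b), applied over $N$, finitely many of the sets $\hat W\cap N$ cover some $\hat A_{b|n}\cap N$. The corresponding sets $W$ cover $A_{b|n}$, so one of them belongs to $p$.

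**Open maps.** Open subspaces of $X$ are complete. So it suffices to show that $f^*$ is onto when $f$ is onto. Fix $q\in Y^*$. We construct a branch $(t_n)$ of a sieve on $X$, open sets $U_n\subseteq X$, and locally closed sets $B_n\in q$, such that
$$B_n\subseteq f[U_n],\qquad U_n\cap f^{-1}B_n\subseteq A_{t_n}.$$

Start with $t_0=\emptyset$, $U_0=X$ and $B_0=Y$. At step $n$, take $(W_\alpha)$ as in (1) for the cover of $A_{t_n}$ by its children. The open sets $f[U_n\cap W_\alpha]$ form a continuous increasing sequence in $M$, whose last term contains $B_n$. The first term that belongs to $q$ therefore has a successor index $\alpha+1$. Put
$$U_{n+1}=U_n\cap W_{\alpha+1},\qquad B_{n+1}=B_n\cap f[U_{n+1}]\setminus f[U_n\cap W_\alpha].$$
Then $U_{n+1}\cap f^{-1}B_{n+1}\subseteq A_{t_n}\cap W_{\alpha+1}\setminus W_\alpha$, so (1) supplies $t_{n+1}$.

If $O\notin q$ is open, then $B_n\not\subseteq O$, and so $A_{t_n}\not\subseteq f^{-1}O$. Such sets $O$ are closed under finite unions. By Lemma 4(d), some $p\in\hat X$ contains none of the sets $f^{-1}O$. Every neighbourhood of $f^*(p)$ then contains $q$. Since $Y^*$ is Hausdorff, $f^*(p)=q$.

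**Submodels.** Let $\mathcal B$ be the given base, and identify the collapse of $N$ with $N$. Since $\mathcal B\subseteq N$, elementarity shows that $x\mapsto\{U\in\tau\cap N:x\in U\}$ embeds $X$ in the space of $N$-points.

Let $p$ be an $N$-point, and let $\mathcal W\subseteq\mathcal B$ be any cover in $V$ of an open $U\in p$. The proof of Lemma 4(a), for a sieve in $N$, gives a branch with all $A_{b|n}\in p$ and $A_{b|1}\subseteq U$. By (S2) in $V$, a finite part of $\mathcal W$ covers some $A_{b|n}$. So $\mathcal W$ meets $p$. Hence $p$ generates a completely prime filter of $\tau$, which by sobriety is the neighbourhood filter of a point.

**Borel and Souslin subspaces.** By (2), a subspace $\chi^{-1}D$ of a complete space is interpreted by reinterpreting $D$ and the ambient space. A countable product of such subspaces is a countable intersection of their preimages in the product of the ambient spaces. The remaining assertions therefore follow from (2), B(1) and B(2). ∎

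## 6. Proof of Theorem C

Let $F$ be admissible for $M\subseteq N$, and let $X,Y$ be subspaces of a Polish space $P$ in $M$. We regard $F(X)$ as a subset of $P^N$. Three facts will be used.

* **(i)** $F(X)\supseteq B^N$ for every Borel set $B$ of $P$ in $M$ with $B\subseteq X$. This follows from Lemma 6 and functoriality.
* **(ii)** If a closed set $C\in M$ misses $X$, then $C^N$ misses $F(X)$. This holds for every preinterpretation.
* **(iii)** If $F$ preserves binary products and $X\cap Y=\emptyset$, then $F(X)\cap F(Y)=\emptyset$. Apply (ii) to the diagonal and $X\times Y$.

For parts (1)–(3) we use a construction in the style of Sierpiński's decomposition of the plane. Work in $M$, with the usual measure $\mu$ on $2^\omega$.

**Claim.** For every Borel $f:2^\omega\to2^\omega$ there are a comeager Borel set $G$ and a conull Borel set $H$ with $f[G]\cap H=f[H]\cap G=\emptyset$.

*Proof.* The map $f$ is continuous on a dense $G_\delta$ set $G_0$. Take a countable dense $Q\subseteq G_0$ and a null $G_\delta$ set $L\supseteq f[Q]$. Then $G_1=G_0\cap f^{-1}L$ is a dense $G_\delta$ set. The image of $\mu$ under $f$ has only countably many atoms. So it vanishes on a countable dense set, and hence on a dense $G_\delta$ set $G_2$. Take $G=G_1\cap G_2$ and $H=2^\omega\setminus(L\cup f^{-1}G_2)$. ∎

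Using CH, enumerate the Borel maps as $(f_\alpha)_{\alpha<\omega_1}$. Choose $G_\alpha,H_\alpha$ as in the Claim for $f_\alpha$. By taking countable intersections, make both sequences decreasing. Also remove the $\alpha$-th real at stage $\alpha$, so that $\bigcap G_\alpha=\emptyset$. Define
$$X=\bigcup_\alpha\{(x,f_\alpha(x)):x\in G_\alpha\},\qquad Y=\bigcup_\beta\{(f_\beta(y),y):y\in H_\beta\}.$$

Every vertical section of $X$ is countable. Moreover $X\cap Y=\emptyset$. Indeed, suppose $(x,y)$ lies in both sets, with witnesses $\alpha$ and $\beta$. If $\alpha\le\beta$, then $y\in f_\alpha[G_\alpha]\cap H_\alpha$. If $\beta\le\alpha$, then $x\in f_\beta[H_\beta]\cap G_\beta$. Both are impossible.

Every real of $M[c]$ has the form $f_\alpha(c)$, and $c$ lies in the interpretation of every $G_\alpha$. The analogous statements hold for $r$ and the $H_\beta$. So by (i), any admissible functors satisfy
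$$\{c\}\times(2^\omega)^{M[c]}\subseteq F_{M,M[c]}(X),\qquad (2^\omega)^{M[r]}\times\{r\}\subseteq F_{M,M[r]}(Y).\tag{3}$$

**Part (1).** The complement $X'$ of $X$ has dense vertical sections, so its first projection onto $2^\omega$ is an open surjection. By (iii) and (3), no point of $F(X')$ projects to $c$.

**Part (2).** The vertical lines $\{x\}\times2^\omega$ form a closed subset of the hyperspace $\mathcal K(2^\omega\times2^\omega)$, and this subset misses $\mathcal K(X)$. By (ii), $F(\mathcal K(X))$ contains no vertical line. By (3), $\mathcal K(F(X))$ contains one.

**Part (3).** Put $N=M[c][r]$. Apply (i) to the two closed lines in (3), over $M[c]$ and $M[r]$ respectively. Faithfulness gives $(c,r)\in F_{M,N}(X)\cap F_{M,N}(Y)$, contradicting (iii).

**Part (4).** Let $\mathrm{WF}$ be the space, in $M$, of well-founded trees on $\omega$, including the empty tree. It is closed under the continuous operation
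$$(T_n)_{n<\omega}\mapsto\{\emptyset\}\cup\bigcup_n n^\frown T_n.$$
If $F$ commutes with countable products, then $F(\mathrm{WF})$ is closed under this operation in $V$. By induction on rank, it contains every well-founded tree of $V$.

Let $\varphi$ be a $\Pi^1_1$ formula with parameters in $M$ and no witness in $M$. There is a continuous map $g$, coded in $M$, such that in both models $\varphi(x)$ holds if and only if the tree $g(x)$ is well-founded. In $M$ the graph of $g$ misses $2^\omega\times\mathrm{WF}$. By (ii), its graph in $V$ misses $2^\omega\times F(\mathrm{WF})$. So $\varphi$ has no witness in $V$.

The minimal transitive model is not $\Sigma^1_2$-correct, since it contains no code for a well-founded model of ZFC. ∎

**Remark.** The hyperspace theorem cannot be added to Theorem B either. For a free ultrafilter $u\in M$, the space $X=\omega\cup\{u\}\subseteq\beta\omega$ is scattered. Its hyperspace is countable, so by A(2) it gains no points. If $V$ contains an infinite pseudo-intersection of $u$, then $X^*$ has a new, infinite compact subset.

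## 7. Proof of Theorem D

Let $K$ be the unit ball of $E'$ with the weak* topology. We use two known results.

* By [Z, §12], $\hat K$ is the weak* unit ball of $(\hat E)'$, and evaluation at $x\in E$ is interpreted as evaluation at $x$.
* By Namioka–Phelps [NP], $E$ is Asplund if and only if every nonempty subset of $K$ has nonempty relatively weak* open subsets of arbitrarily small norm diameter. Reflexive spaces are Asplund.

**Part (1).** Let $E$ be Asplund and let $\varepsilon>0$ be rational. The closed sets
$$K_\varphi=\{\varphi'\in K:\|\varphi'-\varphi\|\le\varepsilon\},\qquad\varphi\in K,$$
form an exhaustive cover of $K$. By Lemma 3, each $\psi\in\hat K$ lies in some $\hat K_\varphi$. Then $|\psi(x)-\varphi(x)|\le\varepsilon\|x\|$ for all $x\in E$, so $\|\psi-\varphi\|\le\varepsilon$. Thus $E'$ is norm dense in $(\hat E)'$, as required.

Conversely, suppose $E$ is not Asplund. In $M$, take $\varepsilon>0$ and a nonempty $S\subseteq K$ whose nonempty relatively open subsets all have diameter greater than $2\varepsilon$. For $s\in2^{<\omega}$, recursively choose nonempty relatively open sets $O_s\subseteq S$, unit vectors $x_s$ and reals $r_s$ such that
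$$O_{s0}\subseteq\{\varphi\in O_s:\varphi(x_s)>r_s+\varepsilon\},\qquad O_{s1}\subseteq\{\varphi\in O_s:\varphi(x_s)<r_s-\varepsilon\}.$$

Let $a\in2^\omega\setminus M$, and let $\psi\in\hat K$ be a cluster point of a sequence $\varphi_n\in O_{a|n}$. If some $\varphi\in E'$ satisfied $\|\psi-\varphi\|<\varepsilon$, we would have
$$a(n)=0\iff\varphi(x_{a|n})>r_{a|n}.$$
This recursion would define $a$ in $M$. Hence $\psi\notin\widehat{E'}$.

**Part (2).** If $E$ is reflexive, both $E$ and $E'$ are Asplund. Applying (1) twice gives $(\hat E)'=\widehat{E'}$ and $(\hat E)''=\widehat{E''}=\hat E$. By density and continuity, these identifications respect the canonical pairings.

**Part (3).** For a compact convex set $S$, let $A(S)$ be the space of continuous affine functions on it. We use two facts from [A, §§I.1, II.3]. First, $S$ is a simplex if and only if, whenever $f_1,f_2<g_1,g_2$ pointwise in $A(S)$, some $h\in A(S)$ satisfies $f_i<h<g_j$ for all $i,j$. Second, the restrictions of continuous linear functionals plus constants are uniformly dense in $A(S)$.

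Let $S$ be a simplex in $M$ and put $E=A(S)$. Identify $S$ with $\{\varphi\in K:\varphi(1)=1\}$. By Lemma 5(b),
$$\hat S=\{\psi\in\hat K:\psi(1)=1\}.$$
The interpreted convex structure is the natural one, since the two agree on a dense set. By the second fact, $E$ is uniformly dense in $A(\hat S)$.

Given $f_i<g_j$ in $A(\hat S)$, use compactness and this density to choose $f_i',g_j'\in E$ with $f_i<f_i'<g_j'<g_j$ on $\hat S$. In $M$, choose $h\in E$ with $f_i'<h<g_j'$ on $S$. Since $S$ is dense in $\hat S$, we obtain $f_i<f_i'\le h\le g_j'<g_j$ on $\hat S$. So $\hat S$ is a simplex. ∎
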